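# Surfaces of general type with $p_g=0$ and non-polyhedral effective cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d$ with $1\le d\le 6$, we exhibit minimal complex surfaces of general type with $p_g=0$ and $K^2=d$ whose pseudo-effective cone is not polyhedral. In particular, their Cox rings are not finitely generated. The examples include Godeaux's quotient of the Fermat quintic, the simply connected Craighero–Gattazzo surface, and every smooth Campedelli cover of the plane. We also find a Campedelli surface with infinitely many curves of self-intersection $-1$.

## 1. Introduction

We work over $\mathbb C$. If a smooth projective surface $X$ has $p_g=q=0$, then $\operatorname{Pic}(X)=H^2(X,\mathbb Z)$ and $\rho(X)=10-K_X^2$, just as for a rational surface. It is called a Mori dream surface if its Cox ring is finitely generated [HK]. In that case the pseudo-effective cone $\overline{\operatorname{Eff}}(X)$ is polyhedral, that is, spanned by finitely many rays. Del Pezzo surfaces are the standard examples.

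At the other end of the classification are the minimal surfaces of general type with $p_g=0$. They have $q=0$ and $1\le K^2\le 9$. Keum and Lee asked when their effective cones are rational polyhedral [KL1, Question 1.1], [KL2, Question 1.2]. We show that polyhedrality can fail for most values of $K^2$.

**Theorem 1.1.** *For every $d\in\{1,\dots,6\}$ there is a minimal surface $X$ of general type with $p_g=0$ and $K_X^2=d$ such that $\overline{\operatorname{Eff}}(X)$ is not polyhedral.*

There is no such surface for $d=8,9$, because then $\rho(X)\le 2$. We have not been able to decide the one remaining case, $d=7$.

The proof rests on a known obstruction, recalled in §2: if $\overline{\operatorname{Eff}}(X)$ is polyhedral, then every fibration of $X$ has as many fiber components as the Picard number allows [CLTU, Proposition 2.3 and Remark 2.4]. Our task is to find fibrations with fewer components. We use pencils of genus $2$ for $d=1$ (§3), and conics inscribed in a quadrilateral for $d=2$ (§4). In §6 we treat $d=3,4$ with the construction of Keum and Naie [Na], [BC], and $d=5,6$ with a variant that has a larger symmetry group.

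Keum and Lee found Mori dream surfaces of general type with $p_g=0$ for every $2\le K^2\le 9$. They also gave non-minimal surfaces that are not Mori dream surfaces, and noted in both papers that they knew no minimal one. The closest earlier negative result concerns quotients of the bidisc by irreducible cocompact lattices, which carry nef divisors that are not semiample [SB]. Fake quadrics of this kind are therefore not Mori dream surfaces; to our recollection, this was pointed out by Cascini, Catanese, Chen and Keum. Those surfaces are rigid and have infinite fundamental group, and their effective cones are polyhedral since $\rho=2$. By contrast, our examples include the oldest surfaces in the subject, and a simply connected one.

**Theorem 1.2.** *The pseudo-effective cone of each of the following surfaces is not polyhedral:*

1. *Godeaux's quotient of the Fermat quintic by $\mathbb Z/5$;*
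2. *a very general classical Godeaux surface;*
3. *the Craighero–Gattazzo surface;*
4. *every Campedelli $(\mathbb Z/2)^3$-cover of $\mathbb P^2$ branched along seven lines, no three of which are concurrent.*

**Corollary 1.3.** *There is a simply connected surface with $p_g=0$ and ample canonical class whose Cox ring is not finitely generated.*

A non-polyhedral cone need not have infinitely many isolated extremal rays, since its boundary may be round. In §5 we show that infinitely many such rays can occur.

**Theorem 1.4.** *There is a surface with $p_g=0$, $K^2=2$ and ample canonical class that contains infinitely many irreducible curves of self-intersection $-1$.*

## 2. Fibrations and effective cones

Let $X$ be a smooth projective surface. We write $\equiv$ for numerical equivalence and $N^1(X)$ for the real vector space of numerical classes. The next statement follows from [CLTU, Proposition 2.3]; see also [Ni]. We include the short argument.

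**Proposition 2.1.** *Suppose that $\rho(X)\ge3$ and $\overline{\operatorname{Eff}}(X)$ is polyhedral. Let $F\ne0$ be a nef class with $F^2=0$. Then the irreducible curves $C$ with $F\cdot C=0$ span $F^\perp\subset N^1(X)$.*

*Proof.* Fix an ample class $h$ and let $\mathcal P=\{x: x^2\ge0,\ x\cdot h\ge0\}$. This cone lies in $\overline{\operatorname{Eff}}(X)$. Let $D\in\mathcal P$ be non-zero with $D^2=0$. If $x\cdot D>0$, then $x+aD\in\mathcal P$ for $a\gg0$. So the cone $\overline{\operatorname{Eff}}(X)+\mathbb RD$ contains the open half-space $\{x\cdot D>0\}$. Being polyhedral, it is closed, and so it contains $D^\perp$. Hence
$$aD\pm x\in\overline{\operatorname{Eff}}(X)\qquad\text{for every }x\in D^\perp\text{ and }a\gg0.\tag{2.1}$$

Since $\dim D^\perp\ge2$, this shows that $D$ is not extremal. Interior points of $\mathcal P$ are not extremal either. Every extremal ray of $\overline{\operatorname{Eff}}(X)$ thus has negative square, and so is spanned by an irreducible curve [De, Lemma 6.2].

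As $F$ is nef, every pseudo-effective class in $F^\perp$ is now a combination of curves in $F^\perp$. These classes span $F^\perp$, by (2.1) with $D=F$. ∎

**Definition 2.2.** A *fibration* is a surjective morphism $f:X\to\mathbb P^1$ with connected fibers. Let $n_t$ be the number of irreducible components of $f^{-1}(t)$. The *rank* of $f$ is
$$r(f)=\rho(X)-2-\sum_{t\in\mathbb P^1}(n_t-1).$$

Let $F$ be the class of a fiber. By Zariski's lemma, the components of the fibers span a subspace of codimension $r(f)$ in $F^\perp$. When $q(X)=0$, the number $r(f)$ is also the rank of the group of divisor classes of degree zero on the generic fiber (the Shioda–Tate formula). Proposition 2.1 gives the following.

**Corollary 2.3** ([CLTU, Remark 2.4]). *If $X$ has a fibration of positive rank, then $\overline{\operatorname{Eff}}(X)$ is not polyhedral.*

For surfaces with $p_g=q=0$, this conclusion survives a very general deformation, whether or not the fibration does.

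**Proposition 2.4.** *Let $\mathcal X\to T$ be a smooth projective family of surfaces with $p_g=q=0$ over a smooth connected variety. Suppose that one fiber $X_0$ has a fibration $f$ of positive rank. Then $\overline{\operatorname{Eff}}(X_t)$ is not polyhedral for very general $t\in T$.*

*Proof.* The relative Hilbert scheme has countably many irreducible components. Take $t$ outside the images of those that do not dominate $T$. A path from $t$ to $0$ identifies $\operatorname{Pic}(X_t)=H^2(X_t,\mathbb Z)$ with $\operatorname{Pic}(X_0)$.

We claim that the class of any curve $C\subset X_t$ is effective on $X_0$. Pull the family back to the universal cover $\widetilde T$. Since $p_g=q=0$, the class of $C$ determines a line bundle on each fiber, and locally on $\widetilde T$ these form a holomorphic family. By semicontinuity, the locus where the class is effective is a closed analytic subset of $\widetilde T$. It has non-empty interior, because $C$ lies in a dominant component of the Hilbert scheme. So it is all of $\widetilde T$, which proves the claim.

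It follows that the fiber class $F$ of $f$ is nef on $X_t$. Moreover, if $F\cdot C=0$, then the class of $C$ is a sum of components of fibers of $f$. Such classes do not span $F^\perp$, so Proposition 2.1 applies. ∎

## 3. Godeaux surfaces with a pencil of genus 2

A *Godeaux surface* is a minimal surface of general type with $p_g=0$ and $K^2=1$. It has $\rho=9$.

**Theorem 3.1.** *Let $X$ be a Godeaux surface with ample canonical class $K$, and let $f:X\to\mathbb P^1$ be a fibration of genus $2$. Then $r(f)=2$.*

*Proof.* A fiber $F$ has $K\cdot F=2$. So either $F$ is integral, or $F=A+B$ with $A$ and $B$ irreducible and $K\cdot A=K\cdot B=1$. In the second case $A^2=2p_a(A)-3$ is odd. Hence $A\ne B$ and $A^2=B^2=-A\cdot B<0$. There are two possibilities:

- (I) $A\cdot B=1$ and $p_a(A)=p_a(B)=1$;
- (II) $A\cdot B=3$ and $p_a(A)=p_a(B)=0$.

We first show that exactly five fibers have type (I). This is a case of Horikawa's formula [Ho], and it can be checked directly. Put $\omega=\mathcal O_X(K+2F)$. The bundles $f_*\omega$ and $f_*\omega^2$ have ranks $2$ and $3$ and commute with base change. We have $R^1f_*\omega=\mathcal O_{\mathbb P^1}$ and $R^1f_*\omega^2=0$. Riemann–Roch gives $\chi(\omega)=3$ and $\chi(\omega^2)=14$, so the two bundles have degrees $2$ and $11$. The cokernel of the injective map
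$$\operatorname{Sym}^2f_*\omega\longrightarrow f_*\omega^2\tag{3.1}$$
therefore has length $11-6=5$.

Let $s_1,s_2$ be a local basis of $f_*\omega$ near the point $f(F)$. If $F$ is integral, then $s_1/s_2$ is non-constant on $F$. If $F$ has type (II), then restriction of $H^0(F,\omega_F)$ to $A$ has kernel $H^0(B,\omega_B)=0$, so $s_1/s_2$ is non-constant on $A$. In both cases $s_1^2,s_1s_2,s_2^2$ are independent on $F$, and (3.1) is an isomorphism at $f(F)$.

Suppose that $F$ has type (I). Then $H^0(F,\omega_F)=H^0(A,\omega_A)\oplus H^0(B,\omega_B)$, so we can choose the basis with
$$\operatorname{div}(s_1)=B+R_1,\qquad \operatorname{div}(s_2)=A+R_2,$$
where $R_1,R_2$ are effective, $A\not\subset R_1$ and $B\not\subset R_2$. Since $R_1\cdot A=R_2\cdot B=0$, neither $R_i$ passes through the point $A\cap B$. Let $t$ be a local parameter at $f(F)$. Then $s_1s_2/t$ is regular and does not vanish at $A\cap B$. It follows that $s_1^2,\ s_1s_2/t,\ s_2^2$ is a local basis of $f_*\omega^2$. So each fiber of type (I) contributes $1$ to the length of the cokernel, and there are five of them. Call them $A_i+B_i$.

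Next we exclude type (II). Since $p_g=0$, the lattice of numerical classes of divisors is unimodular. Let $F_0$ be the primitive class proportional to $F$. Then $F_0^\perp/\mathbb ZF_0$ is a negative definite unimodular lattice of rank $7$. The classes $A_1,\dots,A_5$ are pairwise orthogonal of square $-1$. Their orthogonal complement is therefore unimodular of rank $2$, and so it is $\mathbb Z^2$ with the form $-a^2-b^2$. A component of a fiber of type (II) would give a vector of square $-3$ in this complement. But $3$ is not a sum of two squares.

We conclude that $r(f)=9-2-5=2$. ∎

**Notation 3.2.** Let $\zeta$ be a primitive fifth root of unity, and let $\sigma$ act on $\mathbb P^3$ by $x_i\mapsto\zeta^ix_i$ for $1\le i\le4$. Let $Y$ be a smooth quintic that has a $\sigma$-invariant equation and avoids the four coordinate points. The quotient $Y/\langle\sigma\rangle$ is a Godeaux surface with ample canonical class, called a *classical Godeaux surface* [Go].

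**Lemma 3.3.** *If $Y$ is the Fermat quintic $\sum x_i^5=0$, then $X=Y/\langle\sigma\rangle$ has a fibration of genus $2$.*

*Proof.* The line $x_1+x_4=x_2+x_3=0$ lies on $Y$ and is disjoint from its other translates under $\sigma$. Its image $R\subset X$ is a smooth rational curve with $K\cdot R=1$ and $R^2=-3$. The cubics
$$x_1^2x_3+x_2x_4^2,\qquad x_1x_2^2+x_3^2x_4$$
are $\sigma$-invariant and vanish on this line. They define a pencil of divisors $D\equiv 3K-R$ on $X$, with $D^2=0$ and $K\cdot D=2$.

Suppose that the pencil has a fixed component. Then its moving part $M$ has $K\cdot M=1$, and $M^2$ is odd and non-negative. The Hodge index theorem gives $M\equiv K$. As $Y$ is simply connected, the members of the moving part pull back to infinitely many $\sigma$-invariant plane sections. This is impossible, since $\sigma$ preserves only four planes.

So there is no fixed component, and $D^2=0$ shows that there are no base points. Each connected component of a general member is a smooth curve of square $0$, so it has positive even degree with respect to $K$. Hence a general member is connected of genus $2$. ∎

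*Proof of Theorem 1.2 (1)–(3).* Part (1) follows from Lemma 3.3, Theorem 3.1 and Corollary 2.3. The quintics of Notation 3.2 are parametrized by an open subset of a projective space, so Proposition 2.4 gives (2).

The Craighero–Gattazzo surface [CG] is a Godeaux surface. Dolgachev and Werner proved that its canonical class is ample and that it has a base-point-free pencil of curves of genus $2$ [DW]. So (3) also follows from Theorem 3.1 and Corollary 2.3. ∎

*Proof of Corollary 1.3.* The Craighero–Gattazzo surface is simply connected, by a theorem of Rana, Tevelev and Urzúa [RTU]. If its Cox ring had finitely many homogeneous generators, their degrees would span the effective cone, contrary to Theorem 1.2 (3). ∎

## 4. Campedelli surfaces and inscribed conics

**Notation 4.1.** Let $G=(\mathbb Z/2)^3$. Choose seven lines $\ell_g\subset\mathbb P^2$, indexed by $g\in G\setminus\{0\}$, no three of them concurrent. Let $\pi:X\to\mathbb P^2$ be the $G$-cover branched along these lines, with inertia group $\langle g\rangle$ over $\ell_g$. By the theory of abelian covers [Pa], $X$ is smooth and
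$$2K_X\sim\pi^*\mathcal O(1),\qquad \pi_*\mathcal O_X=\mathcal O\oplus\mathcal O(-2)^{\oplus7}.$$
Thus $K_X$ is ample, $K_X^2=2$, $p_g=q=0$ and $\rho(X)=8$.

For $a\in G\setminus\{0\}$, the six elements other than $0$ and $a$ form three pairs $\{g,g+a\}$. We call $a$ *special* if the three points $\ell_g\cap\ell_{g+a}$ are collinear.

Let $\Gamma\subset\mathbb P^2$ be a smooth conic, or a line other than the $\ell_g$. Over $\Gamma$, the cover $\pi$ has local monodromy $\sum_g(\Gamma\cdot\ell_g)_p\,g$ at a point $p$. Let $G_\Gamma$ be the subgroup generated by these elements. Since $\Gamma\cong\mathbb P^1$, the curve $\pi^{-1}(\Gamma)$ has $[G:G_\Gamma]$ irreducible components.

**Lemma 4.2.** *Let $H=\{0,a,b,c\}$ be a subgroup of order $4$. There is a fibration $f_H:X\to\mathbb P^1$ that factors through $X/H$ and has the following properties.*

1. *Distinct fibers map onto distinct plane curves $\Gamma$. Three of these are lines $\Delta_a,\Delta_b,\Delta_c$. The others are smooth conics tangent to the four lines $\ell_g$ with $g\notin H$. We have $G_\Gamma\subseteq H$, and the components of the fiber over $\Gamma$ form the $H$-set $H/G_\Gamma$.*
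2. *We have $a\in G_{\Delta_a}$, and $G_{\Delta_a}=\langle a\rangle$ if and only if $a$ is special.*
3. *If $\Gamma$ is one of the conics and $G_\Gamma\subseteq\langle a\rangle$, then $\Gamma$ is tangent to $\ell_b$ and $\ell_c$. At most one of the conics has $G_\Gamma\ne H$.*

*Proof.* Choose coordinates in which the four lines $\ell_g$ with $g\notin H$ are $x\pm y\pm z=0$. View $\mathbb P^1$ as the line $\lambda+\mu+\nu=0$, and consider the surface
$$\mu\nu\,x^2+\nu\lambda\,y^2+\lambda\mu\,z^2=0\quad\text{in }\mathbb P^2\times\mathbb P^1.\tag{4.1}$$
After eliminating $\nu$, its equation becomes $y^2\lambda^2+(x^2+y^2-z^2)\lambda\mu+x^2\mu^2=0$. The three coefficients have no common zero in $\mathbb P^2$, and the discriminant is $\prod(x\pm y\pm z)$. So (4.1) is the double plane $X/H$. We define $f_H$ using its projection to $\mathbb P^1$.

If $\lambda\mu\nu\ne0$, the fiber of (4.1) is a smooth conic. It is tangent to the line $\alpha x+\beta y+\gamma z=0$ exactly when
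$$\lambda\alpha^2+\mu\beta^2+\nu\gamma^2=0.\tag{4.2}$$
In particular it is tangent to the four lines $x\pm y\pm z=0$. The other three fibers are supported on the coordinate lines, which are the diagonals of this quadrilateral. We let $\Delta_a$ be the diagonal through the two points $\ell_g\cap\ell_{g+a}$ with $g\notin H$. It is not a branch line, because there are no triple points.

Each reduced fiber of (4.1) maps isomorphically onto its image $\Gamma$. Hence $\Gamma$ splits in $X/H$, so $G_\Gamma\subseteq H$, and the description of the components in (1) follows.

The local monodromy at each of the two vertices on $\Delta_a$ is $a$. We have $G_{\Delta_a}=\langle a\rangle$ exactly when $\ell_b+\ell_c$ cuts an even divisor on $\Delta_a$, that is, when $\ell_b\cap\ell_c\in\Delta_a$. Since $c=b+a$, this proves (2).

Now let $\Gamma$ be one of the conics, with $G_\Gamma\subseteq\langle a\rangle$. Then $\ell_b+\ell_c$ cuts an even divisor on $\Gamma$. If $\ell_b$ met $\Gamma$ in two distinct points, both would have to lie on $\ell_c$, which is absurd. So $\ell_b$ is tangent to $\Gamma$, and likewise $\ell_c$.

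A conic with $G_\Gamma\ne H$ is thus tangent to at least two of $\ell_a,\ell_b,\ell_c$. By (4.2), each of these lines is tangent to at most one conic of the family. This proves (3). It also shows that a general fiber of $f_H$ is irreducible, so $f_H$ is a fibration. ∎

**Theorem 4.3.** *At least one of the seven fibrations $f_H$ has positive rank.*

*Proof.* We have $r(f_H)=6-\sum(n_t-1)$. By Lemma 4.2, each diagonal contributes at most $1$ to the sum, and the conics together contribute at most $3$. So $r(f_H)=0$ forces every non-zero element of $H$ to be special. It also forces some conic to have $G_\Gamma=0$, and this conic is tangent to all seven lines.

Suppose that all seven ranks vanish. Then every $a\neq0$ is special, and a smooth conic $\Gamma$ touches the lines $\ell_g$ at seven distinct points $p_g$. The point $\ell_g\cap\ell_{g+a}$ is the pole of the chord through $p_g$ and $p_{g+a}$. For fixed $a$ the three poles are collinear, so the three chords are concurrent. Their common point is not on $\Gamma$, because the chords have no endpoints in common. Projection from this point defines an involution $\iota_a$ of $\Gamma$ with
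$$\iota_a(p_g)=p_{g+a}\qquad\text{for }g\ne0,a.$$

For $a\ne b$, the automorphisms $\iota_a\iota_b$ and $\iota_{a+b}$ agree at the four points $p_g$ with $g\notin\langle a,b\rangle$, so they are equal. We obtain an embedding of $(\mathbb Z/2)^3$ in $\operatorname{PGL}_2(\mathbb C)$. This is impossible: a finite abelian subgroup of $\operatorname{PGL}_2(\mathbb C)$ is cyclic or has order $4$. ∎

Together with Corollary 2.3, this proves Theorem 1.2 (4).

## 5. An infinite sequence of negative curves

We keep Notation 4.1.

**Theorem 5.1.** *Suppose that $a$ is special, and that no smooth conic is tangent to the six lines $\ell_g$ with $g\ne a$. Then $X$ contains infinitely many irreducible curves of self-intersection $-1$.*

*Proof.* Let $\theta:X\to Z=X/\langle a\rangle$ be the quotient map. The involution $a$ has six isolated fixed points, two over each point $\ell_g\cap\ell_{g+a}$. So $Z$ has six nodes. It is a $(\mathbb Z/2)^2$-cover of the plane branched along six lines, and hence $K_Z\equiv0$. The minimal resolution $\widetilde Z$ has $K\equiv0$ and $p_g=q=0$, so $\rho(\widetilde Z)=10$.

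Choose a subgroup $H\ni a$ of order $4$. Then $f_H$ factors through $Z$ and induces a fibration $h:\widetilde Z\to\mathbb P^1$, which has genus $1$ by adjunction. The fiber of $Z\to\mathbb P^1$ over a plane curve $\Gamma$ has $[H:G_\Gamma+\langle a\rangle]$ components. By Lemma 4.2 and our assumptions, this number is $2$ for $\Gamma=\Delta_a$ and $1$ otherwise. The six exceptional curves also lie in fibers of $h$. Therefore
$$r(h)=10-2-1-6=1.$$

So the generic fiber of $h$ has a divisor class of degree zero and infinite order. Translation by this class is a birational self-map $\tau$ of $\widetilde Z$. It is an automorphism because $K_{\widetilde Z}$ is nef. After replacing $\tau$ by a power, we may assume that it preserves every component of every fiber. Then it descends to $Z$. A curve that dominates $\mathbb P^1$ has infinite orbit under $\tau$, since a translation of infinite order preserves no non-empty finite subset of the geometric generic fiber.

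The curve $\pi^{-1}(\Delta_a)$ has four components, permuted transitively by $G$. Two of them form the support of a fiber of $f_H$, so all four have negative square. The other two dominate $\mathbb P^1$, by Lemma 4.2 (1). Let $C$ be one of these two.

The normalization of $C$ is a double cover of $\Delta_a$, branched at the three collinear points and at $\Delta_a\cap\ell_a$. Thus $K_X\cdot C=1$ and $p_a(C)\ge1$. Adjunction now gives $C^2=-1$. The involution $a$ preserves $C$ and acts non-trivially on it, so $C=\theta^*\overline C$ with $\overline C=\theta(C)$.

The divisors $C_n=\theta^*\tau^n(\overline C)$ are pairwise distinct and satisfy $C_n^2=-1$. If $C_n$ were reducible or non-reduced, it would have the form $C'+a(C')$, and its square would be even. So every $C_n$ is an irreducible curve. ∎

*Proof of Theorem 1.4.* Fix $a\neq0$. In affine coordinates, assign to the three pairs $\{g,g+a\}$ the pairs of parallel lines
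$$\{x=0,\ x=1\},\qquad\{y=0,\ y=1\},\qquad\{x+y=3,\ x+y=4\},$$
and let $\ell_a$ be the line $x-y=10$. No three of these seven lines are concurrent. The element $a$ is special, because each pair meets on the line at infinity.

A smooth conic tangent to two parallel lines has a center, which lies midway between them. The three midlines $x=\frac12$, $y=\frac12$ and $x+y=\frac72$ have no common point. So no smooth conic is tangent to all six lines, and Theorem 5.1 applies. ∎

**Remark 5.2.** By the Hodge index theorem, only finitely many classes of square $-1$ have bounded degree with respect to $K_X$. Hence $p_a(C_n)\to\infty$.

## 6. Double covers of products of curves

We now construct surfaces with $K^2=3,4,5,6$. The construction depends on two integers $n\in\{2,4\}$ and $j\in\{0,1\}$. For $n=2$ it gives Keum–Naie surfaces [Na], described through a product of elliptic curves as in [BC].

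Let $V_4\subset\operatorname{PGL}_2(\mathbb C)$ be generated by $x\mapsto-x$ and $x\mapsto1/x$, and let $V_2$ be generated by $x\mapsto -x$. These groups act diagonally on $\mathbb P^1\times\mathbb P^1$. Consider the net of curves of bidegree $(2,2)$ spanned by
$$xy,\qquad(1+x^2)(1+y^2),\qquad(1-x^2)(1-y^2).\tag{6.1}$$
The binary quadrics $x$, $1+x^2$, $1-x^2$ have pairwise disjoint zero sets, so the net has no base points. It defines a finite $V_4$-invariant morphism $\phi:\mathbb P^1\times\mathbb P^1\to\mathbb P^2$.

Let $B=\{b=0\}$ be a general member. It is a smooth $V_4$-invariant curve of genus $1$. Let $S$ be the set of four branch points of the first projection $B\to\mathbb P^1$. A general member of the net is transversal to any given ruling. So $S$ avoids the six points with non-trivial stabilizer, and is a single free $V_4$-orbit.

For $1\ne\gamma\in V_4$, the automorphism $(\gamma,1)$ multiplies the three forms (6.1) by scalars that are not all equal, so it does not preserve $B$. Hence, for general $y_0$, the two points of $B\cap\{y=y_0\}$ have $x$-coordinates in two distinct free $V_4$-orbits, both different from $S$. Fix such a $y_0$, and let $S'$ be the union of these two orbits.

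**Notation 6.1.** Let $Q(y)$ be the monic quartic whose roots form the orbit $V_4y_0$. Choose two distinct free $V_n$-orbits in $\mathbb P^1\setminus S$, exactly $j$ of which lie in $S'$. Let $P(x)$ be the monic polynomial of degree $2n$ with these roots. Both polynomials are even. Moreover $y^4Q(1/y)=Q(y)$, and $x^8P(1/x)=P(x)$ if $n=4$.

By these choices, the smooth divisors $\{P=0\}$, $\{Q=0\}$ and $B$ are pairwise transversal, and the points common to all three form $j$ free $V_n$-orbits. Let $W\to\mathbb P^1\times\mathbb P^1$ be the fiber product of the three double covers
$$u^2=P(x),\qquad v^2=Q(y),\qquad w^2=b(x,y).$$
Then $W$ is a double cover of $C\times E$, where $C$ is the curve $u^2=P(x)$ and $E$ is the curve $v^2=Q(y)$. It carries the commuting involutions
$$\begin{aligned}
\beta(x,y,u,v,w)&=(x,\,y,\,-u,\,-v,\,-w),\\
\alpha(x,y,u,v,w)&=(-x,\,-y,\,u,\,-v,\,w),\\
\alpha'(x,y,u,v,w)&=\Big(\frac1x,\,\frac1y,\,\frac u{x^4},\,-\frac v{y^2},\,\frac w{xy}\Big)\qquad(\text{only if }n=4).
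\end{aligned}$$
They generate a group $G\cong V_n\times\langle\beta\rangle$ of order $2n$. Let $\epsilon:X\to W/G$ be the minimal resolution.

**Lemma 6.2.** *The map $W\to W/G$ is étale in codimension one. If $j=0$, then $W/G$ is smooth. If $j=1$, then $\epsilon$ contracts a single smooth rational curve $N$, with $N^2=-4$.*

*Proof.* Let $\gamma\ne1$ be an element of $V_n$, lifted to $G$ using $\alpha$ and $\alpha'$. Its fixed points in $\mathbb P^1$ are $\{0,\infty\}$, $\{\pm1\}$ or $\{\pm i\}$, and none of them is a root of $P$ or $Q$. Over each fixed point, the formulas show that $\gamma$ exchanges the two points of $E$ and fixes the two points of $C$. (At infinity, use the coordinates $u/x^n$ and $v/y^2$.) So $\gamma$ acts freely on $E$, and $\gamma\beta$ acts freely on $C$. Both therefore act freely on $W$.

The remaining element $\beta$ fixes only the $jn$ points over $\{P=Q=b=0\}$, and $W$ is smooth elsewhere. Near such a point, pairwise transversality gives $b=\lambda P+\mu Q$ with units $\lambda,\mu$. So $W$ is locally analytically the cone $w^2=u^2+v^2$, with $\beta$ acting as $-1$. The quotient is the cone over a rational normal quartic, whose minimal resolution has a single $(-4)$-curve. Finally, these $jn$ points form $j$ orbits under $G$. ∎

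**Proposition 6.3.** *The surface $X$ is minimal of general type, with $p_g=0$ and $K_X^2=8-\frac8n-j$.*

*Proof.* The canonical bundle of $W$ is the pull-back of $\mathcal O(n-1,1)$. Hence $K_W^2=16(n-1)$, and $K_{W/G}$ is ample with square $8-8/n$. For $j=0$, this proves everything except the statement about $p_g$.

For $j=1$ we have $K_X\equiv\epsilon^*K_{W/G}-\frac12N$, which gives the value of $K_X^2$. To see that $K_X$ is nef, let $\psi:X\to\mathbb P^2$ be the morphism induced by $\phi$. It contracts $N$ and no other curve. Since $\mathcal O(2n-2,2)=\mathcal O(2,2)\otimes\mathcal O(2n-4,0)$, we have
$$2K_X\equiv(\psi^*L-N)+M,$$
where $L$ is a line and $M$ is nef. Given an irreducible curve $D\ne N$, choose $L$ through the point $\psi(N)$ and not containing $\psi(D)$. Then $\psi^*L-N$ is effective and does not contain $D$, so $K_X\cdot D\ge0$. Also $K_X\cdot N=2$. Thus $K_X$ is nef with positive square.

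A holomorphic $2$-form on $X$ pulls back to a $G$-invariant section of $\omega_W$. By the formula for the canonical sheaf of a double cover, $H^0(W,\omega_W)$ is spanned by the forms
$$p(x)\,\frac{dx\wedge dy}{uv}\quad(\deg p\le n-2),\qquad\quad p(x,y)\,\frac{dx\wedge dy}{uvw}\quad(\deg_xp\le n-1,\ \deg_yp\le1).$$
The involution $\beta$ acts as $+1$ on forms of the first kind and as $-1$ on forms of the second kind. A form of the first kind is $\alpha$-invariant only if $p$ is odd. For $n=2$ this forces $p=0$. For $n=4$ it leaves the multiples of $x\,dx\wedge dy/(uv)$, on which $\alpha'$ acts as $-1$. Hence $p_g(X)=0$. ∎

**Proposition 6.4.** *The projection $W\to C$ induces a fibration $f:X\to C/G\cong\mathbb P^1$ with $r(f)\ge4/n$.*

*Proof.* Note that $C/G=\mathbb P^1/V_n$. Each fiber of $W/G\to C/G$ is the image of a single fiber of $W\to C$. The latter is a double cover $w^2=b(x_0,y)$ of $E$, so it has at most two components.

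If $x_0\notin S$, the binary quadric $b(x_0,y)$ has two distinct zeros. It is then neither a square nor $Q$ times a square in $\mathbb C(y)$. So it is not a square in $\mathbb C(E)$, and the fiber is irreducible. In particular, $f$ is a fibration.

The set $S$ consists of $4/n$ orbits under $V_n$, and the resolution adds $j$ components to the fibers. Hence $\sum(n_t-1)\le 4/n+j$. On the other hand, Proposition 6.3 gives
$$\rho(X)-2=8-K_X^2=\frac8n+j.$$
Subtracting, we get $r(f)\ge4/n$. ∎

*Proof of Theorem 1.1.* The cases $d=1,2$ are contained in Theorem 1.2. By Proposition 6.3, the choices $(n,j)=(2,1),(2,0),(4,1),(4,0)$ give minimal surfaces of general type with $p_g=0$ and $K^2=3,4,5,6$, respectively. Their pseudo-effective cones are not polyhedral, by Proposition 6.4 and Corollary 2.3. ∎
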